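\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cb}{\mathcal{C}_b}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Duality and dual attainment for unnormalized kernels]{Duality and dual attainment for weak optimal transport with unnormalized kernels}
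\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chon\'e, Gozlan and Kramarz proved a dual formula for weak optimal transport with unnormalized kernels on compact spaces, under an approximation assumption on the cost. We show that the formula is false without this assumption, and we give a modified formula which does not need it and holds on Polish spaces. Our main result is that a weak form of continuity from below of the cost is necessary and sufficient for duality to hold with a maximizing sequence converging in $L^1$. Full continuity from below gives a pointwise dual optimizer. Neither coercivity nor continuity in the space variable is required. We also obtain a monotonicity criterion for optimality, and dual attainment for general conical costs.
\end{abstract}
\maketitle

\section*{Introduction}

The subject of this paper is the duality theory of the transport problem with unnormalized kernels studied by Chon\'e, Gozlan and Kramarz in \cite{CGK23}.

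Let $\X$ and $\Y$ be Polish spaces. We write $\cP(\X)$ for the Borel probability measures on $\X$, and $\M(\Y)$ for the finite nonnegative measures on $\Y$, with the topology of weak convergence. In the weak optimal transport (WOT) problem of \cite{GRST17}, the mass located at $x$ is spread over $\Y$ according to a probability measure $q^x$, at a price $c(x,q^x)$. Costs that are linear in $q^x$ give the Monge-Kantorovich problem. In \cite{CGK23} the total mass of $q^x$ is left free: for $\mu\in\cP(\X)$, $\nu\in\M(\Y)$ and $c:\X\times\M(\Y)\to\R$, one sets
\begin{equation}\label{eq:TP}
\cI_c(\mu,\nu)=\inf_{q\in\cQ(\mu,\nu)}\int c(x,q^x)\,\mu(dx),
\end{equation}
where $\cQ(\mu,\nu)$ consists of the Borel maps $q:\X\to\M(\Y)$ such that $\mu q:=\int q^x\,\mu(dx)$ equals $\nu$. In the underlying labor market model, $q^x$ is the workforce of a firm of type $x$ and $-c(x,q^x)$ is its output. Dual optimizers play the role of equilibrium wages.

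The dual formula of \cite[Theorem 3.2]{CGK23} reads
\begin{equation}\label{eq:CGK}
\cI_c(\mu,\nu)=\sup_{f\in\Cb(\Y)}\left\{\int K_cf\,d\mu-\int f\,d\nu\right\},
\end{equation}
where
\[
K_cf(x)=\inf_{m\in\M(\Y)}\left\{c(x,m)+\int f\,dm\right\}.
\]
It is proved for compact $\X$ and $\Y$ under two assumptions. The first one is that
\begin{equation}\label{eq:A}\tag{A}
c(x,m)=\sup_{k\geq0}\left\{\int b_k(x,y)\,m(dy)+a_k(x)\right\}
\end{equation}
with continuous $a_k$ and $b_k$. The second one, called (Approx), postulates recovery sequences for a relaxed functional. It is verified in \cite{CGK23} in two cases, expressed through the recession function $c'_\infty(x,m)=\lim_{t\to\infty}c(x,tm)/t$. In case (B), $c'_\infty(x,m)=+\infty$ for all $m\neq0$. In case (C), $c$ and $c'_\infty$ are continuous in $x$, and $c'_\infty$ is bounded above on $\X\times\cP(\Y)$. In case (B), the infimum in \eqref{eq:TP} is moreover attained. Dual attainment is obtained only for two special families of costs, and \cite[Remark 3.1]{CGK23} asks for general conditions and for a monotonicity criterion.

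We will work with the following conditions.
\begin{itemize}
\item The cost $c$ satisfies Assumption (H) if it is real valued and Borel, if $c(x,\,\cdot\,)$ is convex and lower semicontinuous for each $x$, and if $c(x,m)\geq r_0+r_1m(\Y)$ for some constants $r_0,r_1$. On compact spaces, this is weaker than \eqref{eq:A}.
\item The cost $c$ satisfies Assumption \eqref{eq:D} if, for every $x\in\X$,
\begin{equation}\label{eq:D}\tag{D}
m_k\uparrow m\ \text{ and }\ m_1\geq\theta m\text{ for some }\theta>0\quad\Longrightarrow\quad c(x,m_k)\to c(x,m).
\end{equation}
Here $m_k\uparrow m$ means that $m_k(B)$ increases to $m(B)$ for all Borel sets $B$. It satisfies Assumption (D$^+$) if $c(x,m_k)\to c(x,m)$ whenever $m_k\uparrow m$. Both hold when $c(x,\,\cdot\,)$ is continuous in total variation.
\item The pair $(\mu,\nu)$ satisfies Assumption \eqref{eq:S} if
\begin{equation}\label{eq:S}\tag{S}
\cI_c(\mu,\theta\nu)<+\infty\quad\text{for some }\theta\in[0,1).
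\end{equation}
This holds for every $\nu$, with $\theta=0$, as soon as $c(\,\cdot\,,0)\in L^1(\mu)$. In particular it holds if firms without workers produce nothing.
\end{itemize}

Our starting point is that (Approx) cannot simply be deleted. Formula \eqref{eq:CGK} may fail for a jointly continuous cost and Lebesgue marginals. Under \eqref{eq:A}, a gap may remain even if all integrable potentials are allowed. Both examples are given in Section \ref{sec:examples}.

Our main result (Theorems \ref{thm:attain} and \ref{thm:iff}) says what is true instead. Let $\cL(\nu)$ be the set of $\nu$-integrable Borel functions $f:\Y\to(-\infty,+\infty]$ that are bounded from below. Under (H), \eqref{eq:D} and \eqref{eq:S},
\begin{equation}\label{eq:L1}
\cI_c(\mu,\nu)=\sup_{f\in\cL(\nu)}\left\{\int K_cf\,d\mu-\int f\,d\nu\right\},
\end{equation}
and some maximizing sequence converges in $L^1(\nu)$. We call its limit a weak dual solution. Under (D$^+$) the supremum is a maximum. Conversely, \emph{a cost satisfying \textup{(H)} admits weak dual solutions for all marginals satisfying \eqref{eq:S} only if it satisfies \eqref{eq:D}}. Assumption \eqref{eq:S} cannot be removed. Without it, \eqref{eq:L1} still holds at every point of the ray $\{t\nu:t>0\}$ except possibly one (Corollary \ref{cor:ray}).

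Our second result (Theorem \ref{thm:general}) is a dual formula which needs neither (Approx) nor \eqref{eq:D}. It is enough to disregard an arbitrarily small fraction of the firms: if $c$ satisfies (H) and $c(\,\cdot\,,0)\in L^1(\mu)$, then
\begin{equation}\label{eq:general}
\cI_c(\mu,\nu)=\lim_{\ep\downarrow0}\ \sup_{\substack{f\in\Cb(\Y)\\ \mu(A)\geq1-\ep}}\left\{\int_AK_cf\,d\mu-\int f\,d\nu\right\}.
\end{equation}

Our third result (Theorem \ref{thm:value}) computes the right-hand side of \eqref{eq:CGK} for every cost satisfying (H), and yields a necessary and sufficient condition for \eqref{eq:CGK} itself. In the setting of \cite{CGK23}, we deduce that \eqref{eq:CGK} holds whenever $c'_\infty$ is continuous in $x$, and that \eqref{eq:TP} has a minimizer whenever $c'_\infty$ does not depend on $x$ (Theorem \ref{thm:recession}). The first condition contains (B) and (C), and the second contains (B).

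We give two applications. For costs continuous in $m$ with $c(\,\cdot\,,0)\in L^1(\mu)$, optimal kernels are characterized by a monotonicity property (Theorem \ref{thm:monotone}). Together with Theorem \ref{thm:attain}, this answers \cite[Remark 3.1]{CGK23}. For conical costs, the duality and attainment statements of \cite[Theorem 5.1]{CGK23} hold under (H) and \eqref{eq:S} alone (Theorem \ref{thm:conical}).

Let us indicate the closest earlier works. The Strassen type theorem of \cite{CGK23} was extended by Schrott and Toneian \cite{ST23}, but we know of no improvement of its general duality theorem. For WOT, duality is due to \cite{GRST17,ABC19,BBP19} and the monotonicity criterion to \cite{BBP19,BP22}. Beiglb\"ock, Pammer, Riess and Schrott \cite{BPRS25} proved dual attainment for WOT under an upper bound on the cost and a condition similar to (D$^+$), and showed by an example that some continuity is needed. We borrow their combination of the theorems of Koml\'os and Egorov. Cao, Ren and Tan \cite{CRT26} adapted that method to a coercive unbalanced problem for branching diffusions. They bound the potentials by perturbing the mass of the target, as we also do. The main new ingredient here is a Baire category argument (Lemma \ref{lem:absorb}), which shows that a real valued cost can always absorb a small excess of mass. It replaces both the upper bounds and the coercivity.

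Conditions like \eqref{eq:D} are familiar in equilibrium theory, where Bewley \cite{Bew72} used continuity of this type to get countably additive prices. The necessity of \eqref{eq:D} is an analogue of the Jouini-Schachermayer-Touzi theorem \cite{JST06,Owa14}. That theorem concerns monotone convex functions on a whole function space, whereas our costs need not be monotone and are defined on a cone. Finally, Theorem \ref{thm:value} is a relaxation formula in the spirit of \cite{BV88}, and its compactness step uses Koml\'os' theorem as in \cite{Bal90}.

The plan is as follows. Section \ref{sec:1} sets up the dual problem and contains four examples. Section \ref{sec:2} deals with continuous potentials, and Section \ref{sec:3} with dual attainment. Sections \ref{sec:4} and \ref{sec:5} contain the two applications. Lemma \ref{lem:absorb} is proved in the Appendix.

\tableofcontents

\section{The transport problem and its dual}\label{sec:1}
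This section fixes the notation, defines dual solutions, and shows by examples why our assumptions are there.

\subsection{Definitions and first properties}
We write $m(f)=\int f\,dm$ and $|m|=m(\Y)$. A \emph{kernel} is a Borel map $q:\X\to\M(\Y)$ with $\int|q^x|\,\mu(dx)<\infty$. Its cost is $I[q]=\int c(x,q^x)\,\mu(dx)$. A minimizer in \eqref{eq:TP} is called a \emph{kernel solution}.

Two classical results will be used repeatedly.
\begin{itemize}
\item \emph{Measurable selection} \cite[Propositions 7.47 and 7.50]{BS78}. If $\Psi:\X\times\M(\Y)\to[-\infty,+\infty]$ is Borel, then $\psi=\inf_m\Psi(\,\cdot\,,m)$ is universally measurable. For each $j\geq1$ there is a Borel map $q$ such that $\Psi(x,q^x)\leq\max(\psi(x),-j)+1/j$ for $\mu$ almost all $x$.
\item \emph{Koml\'os' theorem} \cite{Kom67}. A bounded sequence in $L^1$ of a finite measure has a subsequence all of whose further subsequences have Ces\`aro means converging almost everywhere to the same integrable function. By a diagonal argument, this applies to countably many sequences at once.
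\end{itemize}

For $f\in\cL(\nu)$, set
\[
J(f)=\int K_cf\,d\mu-\nu(f),
\]
where the integral is $-\infty$ if the negative part of $K_cf$ is not integrable. We denote the right-hand side of \eqref{eq:CGK} by $\cD_c(\mu,\nu)$. Integrating the inequality $K_cf(x)\leq c(x,q^x)+q^x(f)$ gives
\begin{equation}\label{eq:weak}
\cD_c(\mu,\nu)\leq\sup_{f\in\cL(\nu)}J(f)\leq\cI_c(\mu,\nu).
\end{equation}

\begin{defi}[Dual solutions]
Suppose that $\cI_c(\mu,\nu)<\infty$. A function $f\in\cL(\nu)$ is a \emph{strong dual solution} if $J(f)=\cI_c(\mu,\nu)$. It is a \emph{weak dual solution} if there are $f_n\in\cL(\nu)$ such that $f_n\to f$ in $L^1(\nu)$ and $J(f_n)\to\cI_c(\mu,\nu)$.
\end{defi}
The existence of a dual solution of either kind includes the equality \eqref{eq:L1}.

Replacing $c$ by $c-r_0-r_1|m|$ and $f$ by $f+r_1$ lowers both $\cI_c(\mu,\nu)$ and $J(f)$ by $r_0+r_1|\nu|$, and affects none of our statements. \emph{In all proofs we therefore assume that $c\geq0$.}

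\subsection{Examples}\label{sec:examples}
In the four examples, the spaces are compact and $\mu,\nu$ are probability measures. We let $\overline{\N}=\{1,2,\ldots\}\cup\{\infty\}$ be the one point compactification of the positive integers, and write $m(j)$ for $m(\{j\})$.

\subsubsection{A continuous cost for which bounded potentials leave a gap}
Let $\mu=\nu$ be Lebesgue measure on $\X=\Y=[0,1]$. Set $c(0,m)=0$ and
\[
c(x,m)=\left[\int\left(1-\frac{1}{4\sqrt{x+y}}\right)m(dy)-\frac1{8\sqrt x}\right]_+,\qquad x>0.
\]
This cost vanishes when $|m|\leq1/(8\sqrt x)$, so it is jointly continuous. Multiplying the expression inside the bracket by $\min(1,[kx-1]_+)$, $k\geq0$, gives the representation \eqref{eq:A}. Every $q\in\cQ(\mu,\nu)$ satisfies
\[
I[q]\geq\int_0^1\left(1-\frac1{4\sqrt y}\right)dy-\int_0^1\frac{dx}{8\sqrt x}=\frac14 .
\]
Let $f\in\cL(\nu)$ be essentially bounded. If $f\geq0$, then $J(f)\leq0$, since $K_cf\leq c(\,\cdot\,,0)=0$. Otherwise, choose $y_0$ and $\ep>0$ with $f(y_0)+\ep\|f\|_{L^\infty(\nu)}<0$. Let $m_x=\delta_{y_0}+\ep\lambda_x$, where $\lambda_x$ is the uniform probability on $[0,x]$. Then $m_x(f)<0$, and for small $x$ we have $c(x,tm_x)=0$ for all $t>0$. Hence $J(f)=-\infty$. Thus \eqref{eq:CGK} fails, although a strong dual solution exists by Theorem \ref{thm:attain}.

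\subsubsection{A cost for which integrable potentials leave a gap}\label{sec:ex2}
Let $\X=\Y=\overline\N$ and $\mu(n)=\nu(n)=2^{-n}$. With $h_n(j)=1+\one_{j\geq n}$, set
\[
c(n,m)=-\inf_{1\leq j<\infty}\frac{m(j)}{h_n(j)\nu(j)}.
\]
For each finite $j$, the map $n\mapsto h_n(j)$ is continuous on $\overline\N$, so \eqref{eq:A} holds. Also $c(\,\cdot\,,0)=0$. Let $q\in\cQ(\mu,\nu)$ and $t_n=-\mu(n)c(n,q^n)\geq0$. Then $\sum_nt_nh_n(j)\leq1$ for every finite $j$, and letting $j\to\infty$ gives $\sum_nt_n\leq1/2$. There is equality for $q^n=\nu$, so $\cI_c(\mu,\nu)=-1/2$.

If $J(f)>-\infty$, then by homogeneity $K_cf(n)=0$ for all finite $n$. Testing with $m=h_n\nu$ gives $\nu(h_nf)\geq1$, whence $\nu(f)\geq1$ by dominated convergence. So $J(f)\leq-1$ for every integrable $f$.

\subsubsection{An example where \eqref{eq:S} fails}\label{sec:ex3}
Let $\X=\overline\N$, $\mu(n)=2^{-n}$, $\Y=\{0\}\cup\overline\N$ and $\nu(j)=2^{-j-1}$. Set $c(\infty,m)=0$ and, for finite $n$,
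\[
c(n,m)=\frac{[1-z_n]_++[z_0-z_{n+1}]_+}{\mu(n)},\qquad\text{where }z_j=\frac{\mu(n)m(j)}{\nu(j)}.
\]
This cost satisfies \eqref{eq:A} and (D$^+$). For $q\in\cQ(\mu,\nu)$, the numbers $z_j^n$ associated with $q^n$ satisfy $\sum_nz_j^n=1$. In particular $1-z_{n+1}^{n+1}\geq z^n_{n+1}$, so that
\[
I[q]\geq\sum_n\left(z_{n+1}^n+[z_0^n-z^n_{n+1}]_+\right)\geq1.
\]
There is equality when $z_n^n=1$ for all $n$. Thus $\cI_c(\mu,\nu)=1$.

Let $f\in\cL(\nu)$ with $J(f)>-\infty$, and put $p_j=f(j)\nu(j)$. Testing with $z_0=z_{n+1}\to\infty$ gives $p_0+p_{n+1}\geq0$ for all $n$, so $p_0\geq0$. Testing with $z_j=\one_{j=n}$ gives $\mu(n)K_cf(n)\leq p_n$. Hence $J(f)\leq-p_0\leq0$, and \eqref{eq:L1} fails.

Formula \eqref{eq:general} fails too. Indeed, if $1/2<\mu(A)<1$, there is $n\in A$ with $n+1\notin A$. Give all the mass at $k$ to the firm $k$, for each $k\in A$, and give all the remaining mass to the firm $n$. This distributes $\nu$ over $A$ at zero cost, so $\int_AK_cf\,d\mu-\nu(f)\leq0$ for all $f$.

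\subsubsection{An example with weak but no strong dual solutions}\label{sec:ex4}
Let $\X$ be a point, $\Y=\overline\N$, and
\[
c(m)=\sup_{1\leq j<\infty}\psi_j(m(j)),\qquad\psi_j(t)=-\frac1j\ln(t+e^{-j}).
\]
Then $-|m|\leq c(m)\leq1$ and (H) holds. So does \eqref{eq:D}, because $0\leq\psi_j(s)-\psi_j(t)\leq j^{-1}\ln(1/\theta)$ for $\theta t\leq s\leq t$. Weak dual solutions therefore exist, by Theorem \ref{thm:attain}. Take $\nu(j)=(e-1)e^{-j}$, so that $\psi_j(\nu(j))=1-1/j$ and $c(\nu)=1$. If $f$ were a strong dual solution, $\nu$ would minimize $c(m)+m(f)$. Changing one coordinate of $\nu$ leaves $c$ equal to $1$, so $f(j)=0$ for all finite $j$. But the measure $m=\sum_je^{-j/2}\delta_j$ has $c(m)\leq1/2$, a contradiction.

\section{Dual formulations with continuous potentials}\label{sec:2}
We first compute $\cD_c$ and find when it equals $\cI_c$. We then build a sequence of almost optimal potentials, on which \eqref{eq:general} and the following sections rest.

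\subsection{The value of the dual problem}
In this subsection only, $c$ may take the value $+\infty$. The other requirements of (H) are kept. For a given $\mu\in\cP(\X)$, define
\[
\cF=\left\{f\in\Cb(\Y):\int K_cf\,d\mu>-\infty\right\},\qquad R(\sigma)=\sup_{f\in\cF}\{-\sigma(f)\},\quad\sigma\in\M(\Y).
\]
The function $R$ is the price that the dual problem puts on mass concentrating on sets of vanishing $\mu$ measure.

\begin{thm}\label{thm:value}
For every $\nu\in\M(\Y)$,
\[
\cD_c(\mu,\nu)=\min\left\{I[q]+R(\nu-\mu q): q\text{ is a kernel and }\mu q\leq\nu\right\}.
\]
\end{thm}
\begin{proof}
Since $c\geq0$, we have $0\in\cF$ and $R\geq0$. If $f\in\cF$ and $\mu q\leq\nu$, then
\[
J(f)\leq I[q]+\mu q(f)-\nu(f)\leq I[q]+R(\nu-\mu q).
\]
This proves one inequality, and we may assume that $\cD_c(\mu,\nu)<\infty$. Then $K_c1$ is integrable. Measurable selection gives $r$ with $c(x,r^x)+|r^x|\leq K_c1(x)+1$ almost everywhere, so $r$ is a kernel of finite cost.

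\noindent\textbf{Step 1.} The function $V(\beta)=\cI_c(\mu,\beta)$ is convex, nonnegative, and finite at $\mu r$. We claim that
\begin{equation}\label{eq:conj}
\inf_{\beta\in\M(\Y)}\{V(\beta)+\beta(f)\}=\int K_cf\,d\mu,\qquad f\in\Cb(\Y).
\end{equation}
The inequality $\geq$ is clear. For the converse, note that $K_cf(x)\leq c(x,r^x)+r^x(f)$, which is integrable. Select $s$ with $c(x,s^x)+s^x(f)\leq\max(K_cf(x),-j)+1/j$. Use the kernel equal to $s^x$ where $|s^x|\leq n$ and to $r^x$ elsewhere. Letting $n\to\infty$ and then $j\to\infty$ proves \eqref{eq:conj}.

Extend $V$ by $+\infty$ to the space of finite signed measures, in duality with $\Cb(\Y)$. By \eqref{eq:conj}, $\cD_c(\mu,\,\cdot\,)$ is the biconjugate of $V$. By the Fenchel-Moreau theorem, it is the lower semicontinuous envelope of $V$. As $\M(\Y)$ is metrizable, there are kernels $q_n$ of finite cost with
\begin{equation}\label{eq:qn}
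\mu q_n\to\nu\qquad\text{and}\qquad\limsup_nI[q_n]\leq\cD_c(\mu,\nu).
\end{equation}

\noindent\textbf{Step 2.} By Prokhorov's theorem, there is $\Theta:\Y\to[1,+\infty]$ with compact sublevel sets such that $\sup_n\mu q_n(\Theta)<\infty$. Let $(u_j)$ be a countable family in $\Cb(\Y)$ that separates measures. Apply Koml\'os' theorem to the functions $x\mapsto q_n^x(\Theta)$ and $x\mapsto q_n^x(u_j)$, and replace $(q_n)$ by the Ces\`aro means of the resulting subsequence. By convexity, \eqref{eq:qn} is preserved. For almost every $x$, the sequence $(q_n^x)$ is relatively compact, because $q_n^x(\Theta)$ is bounded. It has only one limit point, because each $q_n^x(u_j)$ converges. So $q_n^x\to q^x$ almost everywhere, for some Borel map $q$.

Fatou's lemma gives $\mu q(u)\leq\nu(u)$ for all nonnegative $u\in\Cb(\Y)$, that is, $\mu q\leq\nu$. For $f\in\cF$, the functions $c(x,q_n^x)+q_n^x(f)$ are bounded below by the integrable function $K_cf$. By Fatou's lemma and lower semicontinuity,
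\[
I[q]+\mu q(f)\leq\cD_c(\mu,\nu)+\nu(f).
\]
Taking the supremum over $f\in\cF$ gives $I[q]+R(\nu-\mu q)\leq\cD_c(\mu,\nu)$.
\end{proof}

\begin{cor}\label{cor:criterion}
Fix $\mu\in\cP(\X)$.
\begin{itemize}
\item[$(i)$] Formula \eqref{eq:CGK} holds for all $\nu\in\M(\Y)$ if and only if
\[
\cI_c(\mu,\beta+\sigma)\leq\cI_c(\mu,\beta)+R(\sigma),\qquad\forall\beta,\sigma\in\M(\Y).
\]
\item[$(ii)$] Suppose that for each $L>0$ there is $a_L\in L^1(\mu)$ with $c(x,m)\geq L|m|-a_L(x)$. Then, for all $\nu$, \eqref{eq:CGK} holds and a kernel solution exists.
\end{itemize}
\end{cor}
\begin{proof}
By its definition, $\cD_c$ satisfies the inequality in $(i)$. Conversely, if $\cI_c$ satisfies it, then $\cI_c(\mu,\nu)\leq I[q]+R(\nu-\mu q)$ whenever $\mu q\leq\nu$, and Theorem \ref{thm:value} gives $\cI_c\leq\cD_c$. In case $(ii)$, all constants belong to $\cF$, so $R(\sigma)=+\infty$ for $\sigma\neq0$, and Theorem \ref{thm:value} gives both claims.
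\end{proof}

\subsection{A criterion in terms of the recession function}

\begin{thm}\label{thm:recession}
Let $\X$ and $\Y$ be compact and let $c$ satisfy \eqref{eq:A}. If $c'_\infty(\,\cdot\,,m):\X\to(-\infty,+\infty]$ is continuous for every $m$, then \eqref{eq:CGK} holds for all $\mu$ and $\nu$. If each of these functions is constant, then a kernel solution also exists.
\end{thm}
\begin{proof}
We may assume that $\mu$ has full support and that $\cD_c(\mu,\nu)<\infty$. By \cite[Lemma A.1]{CGK23}, $c'_\infty(x,m)=\sup_km(b_k(x,\,\cdot\,))$. In particular, $c'_\infty$ is lower semicontinuous and
\begin{equation}\label{eq:subadd}
c(x,m+m')\leq c(x,m)+c'_\infty(x,m').
\end{equation}
Let $\Omega=\X\times\cP(\Y)$ and
\[
\widetilde R(\sigma)=\min\left\{\int c'_\infty\,d\Lambda:\Lambda\in\M(\Omega),\ \int p\,\Lambda(dxdp)=\sigma\right\}.
\]
Since $\Omega$ is compact and $\Lambda(\Omega)=|\sigma|$, the minimum is attained and $\widetilde R$ is lower semicontinuous. It is also convex and positively homogeneous, with $\widetilde R(0)=0$. It is thus the supremum of its minorants of the form $\sigma\mapsto-\sigma(f)$, $f\in\Cb(\Y)$. Such an $f$ satisfies $c'_\infty(x,p)+p(f)\geq0$ on $\Omega$. So for $\ep>0$ the open sets $\{(x,p):p(b_k(x,\,\cdot\,)+f+\ep)>0\}$ cover $\Omega$, and those with $k\leq N$ suffice for some $N$. Hence $K_c(f+\ep)\geq-\max_{k\leq N}\|a_k\|_\infty$ and $f+\ep\in\cF$. This proves that $\widetilde R\leq R$.

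Let $q$ be a minimizer in Theorem \ref{thm:value}, let $\sigma=\nu-\mu q$, and let $\Lambda$ be optimal for $\widetilde R(\sigma)$. For $\ep>0$ and $\omega=(x,p)$, the set
\[
U_\omega=\{x'\in\X:c'_\infty(x',p)\leq c'_\infty(x,p)+\ep\}
\]
is a neighborhood of $x$, so $\mu(U_\omega)>0$. Define
\[
s^{x'}=\int\frac{\one_{U_\omega}(x')}{\mu(U_\omega)}\,p\ \Lambda(d\omega).
\]
By Fubini's theorem, $s^{x'}$ is finite almost everywhere and $\mu s=\sigma$. Since $c'_\infty(x',\,\cdot\,)$ is a supremum of linear forms, we also get $\int c'_\infty(x',s^{x'})\,\mu(dx')\leq\widetilde R(\sigma)+\ep|\sigma|$. By \eqref{eq:subadd}, the kernel $q+s\in\cQ(\mu,\nu)$ satisfies $I[q+s]\leq\cD_c(\mu,\nu)+\ep|\sigma|$. This proves \eqref{eq:CGK}. If $c'_\infty$ does not depend on $x$, we can take $\ep=0$ in the definition of $U_\omega$, and $q+s$ is a kernel solution.
\end{proof}

\subsection{Almost optimal potentials}
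The next lemma is the place where we use that $c$ is real valued. Its proof is in the Appendix. Except in Section \ref{sec:nec}, we only need the case $v_k\equiv1$.

\begin{lem}\label{lem:absorb}
Let $c\geq0$ satisfy \textup{(H)}, with $c(\,\cdot\,,0)\in L^1(\mu)$. Let $\nu\in\M(\Y)$, and let $0\leq v_k\uparrow1$ $\nu$ almost everywhere. There are an index $k$ and constants $\delta>0$, $M<\infty$ with the following property. If $h\geq v_k$, $\|h-1\|_{L^1(\nu)}\leq\delta$ and $A\subset\X$ is Borel with $\mu(A)\geq3/4$, then some kernel $q$ satisfies
\[
\int_Aq^x\,\mu(dx)=h\nu,\qquad\sup_x|q^x|\leq M,\qquad\int_Ac(x,q^x)\,\mu(dx)\leq M.
\]
\end{lem}

\begin{prop}\label{prop:approx}
Let $c\geq0$ satisfy \textup{(H)}, let $\theta\in[0,1)$, and let $r\in\cQ(\mu,\theta\nu)$ have finite cost. Then $\cI_c(\mu,\nu)<\infty$. Moreover, there are a constant $C$, functions $f_n\in\Cb(\Y)$ and real valued functions $\phi_n\in L^1(\mu)$ such that, for all $n\geq1$,
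\begin{gather}
\phi_n(x)\leq c(x,m)+m(f_n)\quad\text{whenever }|m|\leq|r^x|+n,\label{eq:P1}\\
\int\phi_n\,d\mu-\nu(f_n)\geq\cI_c(\mu,\nu)-\frac1n,\label{eq:P2}\\
\nu(f_n)\leq C\qquad\text{and}\qquad f_n\geq-C\quad\nu\text{ almost everywhere}.\label{eq:P3}
\end{gather}
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:absorb} to the cost $c(x,r^x+m)$ and the measure $\nu'=(1-\theta)\nu$, with $A=\X$. For every $u\geq0$ with $\nu'(u)\leq\delta$, we obtain a kernel $q$ such that
\begin{equation}\label{eq:excess}
\mu(r+q)=\nu+u\nu',\qquad\sup_x|q^x|\leq M,\qquad I[r+q]\leq M.
\end{equation}
Taking $u=0$ shows that $\cI_c(\mu,\nu)<\infty$.

Let $c_n(x,m)=c(x,m)$ if $|m|\leq|r^x|+n$, and $c_n(x,m)=+\infty$ otherwise. Corollary \ref{cor:criterion} $(ii)$ applies to $c_n$, with $a_L(x)=L(|r^x|+n)$. So $\cD_{c_n}=\cI_{c_n}\geq\cI_c$, and we can choose $f_n\in\Cb(\Y)$ such that $\phi_n=K_{c_n}f_n$ satisfies \eqref{eq:P2}. Then \eqref{eq:P1} holds, and
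\[
-\|f_n\|_\infty(|r^x|+n)\leq\phi_n(x)\leq c(x,r^x)+r^x(f_n).
\]
Thus $\phi_n$ is finite and integrable. Integrating the upper bound and using \eqref{eq:P2} gives $(1-\theta)\nu(f_n)\leq I[r]+1$.

For $n\geq M$, we may integrate \eqref{eq:P1} along the kernel $r+q$ of \eqref{eq:excess}. With \eqref{eq:P2}, this gives $\nu'(uf_n)\geq-(M+1)$. As $u$ is arbitrary, $f_n\geq-(M+1)/\delta$ $\nu$ almost everywhere. The finitely many remaining $f_n$ are bounded.
\end{proof}

\subsection{A dual formula for general costs}

\begin{thm}\label{thm:general}
If $c$ satisfies \textup{(H)} and $c(\,\cdot\,,0)\in L^1(\mu)$, then \eqref{eq:general} holds for every $\nu\in\M(\Y)$.
\end{thm}
\begin{proof}
Fix $q\in\cQ(\mu,\nu)$ and $t\in(0,1)$, and write $\int_{\X\setminus A}q^x\,\mu(dx)=u_A\nu$. Then $\nu(u_A)\to0$ as $\mu(A)\to1$. So if $\mu(A)$ is close enough to $1$, Lemma \ref{lem:absorb} applies to $A$ and $h=1+\frac{1-t}{t}u_A$, and gives a kernel $q'$. The kernel $s=(1-t)q+tq'$ satisfies $\int_As^x\,\mu(dx)=\nu$. Hence, for all $f\in\Cb(\Y)$,
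\[
\int_AK_cf\,d\mu-\nu(f)\leq\int_Ac(x,s^x)\,\mu(dx)\leq I[q]+tM.
\]
Since $M$ does not depend on $t$, the limit in \eqref{eq:general} is at most $\cI_c(\mu,\nu)$.

Conversely, apply Proposition \ref{prop:approx} with $r=0$. The functions $d_n=c(\,\cdot\,,0)-\phi_n$ are nonnegative, and they are bounded in $L^1(\mu)$ by \eqref{eq:P2} and \eqref{eq:P3}. So there are Borel sets $A_n$ with $\mu(A_n)\to1$ on which $d_n\leq\sqrt n$. Let $x\in A_n$ and $\Psi(m)=c(x,m)+m(f_n)$. If $|m|>n$, then by convexity and \eqref{eq:P1},
\[
\Psi(m)-\Psi(0)\geq\frac{|m|}{n}\left(\Psi\left(\frac{nm}{|m|}\right)-\Psi(0)\right)\geq-\frac{|m|}{n}\,d_n(x)\geq-\frac{|m|}{\sqrt n}.
\]
Together with \eqref{eq:P1}, this shows that $K_c(f_n+n^{-1/2})\geq\phi_n$ on $A_n$. Therefore
\[
\int_{A_n}K_c(f_n+n^{-1/2})\,d\mu-\nu(f_n+n^{-1/2})\geq\cI_c(\mu,\nu)-\frac1n-\frac{|\nu|}{\sqrt n}-\int_{\X\setminus A_n}c(x,0)\,\mu(dx),
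\]
and the right-hand side tends to $\cI_c(\mu,\nu)$.
\end{proof}

\section{Dual attainment}\label{sec:3}
In this section we show that \eqref{eq:D} is sufficient, and then that it is necessary, for the existence of weak dual solutions.

\subsection{Existence of dual solutions}

\begin{thm}\label{thm:attain}
Let $c$ satisfy \textup{(H)} and \eqref{eq:D}, and let $(\mu,\nu)$ satisfy \eqref{eq:S}. Then \eqref{eq:L1} holds and there is a weak dual solution $f$. More precisely, there are $\phi\in L^1(\mu)$, a nonnegative $g\in\cL(\nu)$ and a set $\X_0$ of full $\mu$ measure such that $\cI_c(\mu,\nu)=\int\phi\,d\mu-\nu(f)$ and
\begin{equation}\label{eq:adm}
\phi(x)\leq c(x,m)+m(f)\qquad\text{whenever }x\in\X_0\text{ and }m(g)<\infty.
\end{equation}
A kernel $q\in\cQ(\mu,\nu)$ is a solution if and only if $\phi(x)=c(x,q^x)+q^x(f)$ for $\mu$ almost all $x$. If $c$ satisfies \textup{(D$^+$)}, one can take $g=0$, and $f$ is a strong dual solution.
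\end{thm}
\begin{proof}
Write $\cI=\cI_c(\mu,\nu)$. Take $\theta$ and $r$ as given by \eqref{eq:S}, and $f_n,\phi_n$ as in Proposition \ref{prop:approx}.

\noindent\textbf{Step 1.} We construct $f$ and $\phi$. Set
\[
e_n(x)=r^x(f_n),\qquad d_n(x)=c(x,r^x)+e_n(x)-\phi_n(x)\geq0.
\]
By \eqref{eq:P2},
\begin{equation}\label{eq:dn}
\int d_n\,d\mu\leq I[r]-(1-\theta)\nu(f_n)-\cI+\frac1n.
\end{equation}
By \eqref{eq:P3}, $(f_n)$ is bounded in $L^1(\nu)$, and so $(e_n)$ and $(d_n)$ are bounded in $L^1(\mu)$. Pass to a subsequence along which $\nu(f_n)$ has a limit $a$ and the Ces\`aro means $\bar f_n,\bar e_n,\bar d_n$ converge almost everywhere to integrable functions $f,e,d$. The Ces\`aro means of $(\phi_n)$ then converge, on a set $\X_0$ of full measure, to $\phi(x)=c(x,r^x)+e(x)-d(x)$.

By Egorov's theorem, there are increasing Borel sets $\Y_k$, whose union $\Y_\infty$ carries $\nu$, such that $\bar f_n\to f$ uniformly on each $\Y_k$ and $f_n\geq-C$ on $\Y_\infty$ for all $n$. Put $f=+\infty$ outside $\Y_\infty$, so that $f\in\cL(\nu)$. For almost all $x$, the measure $r^x$ is carried by $\Y_\infty$. Fatou's lemma gives $\nu(f)\leq a$ and $e(x)\geq r^x(f)$ almost everywhere, so $\int e\,d\mu\geq\theta\nu(f)$. Applied to \eqref{eq:dn}, it gives $\int d\,d\mu\leq I[r]-(1-\theta)a-\cI$. Hence
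\begin{equation}\label{eq:key1}
\int\phi\,d\mu-\nu(f)\geq\cI+(1-\theta)(a-\nu(f))\geq\cI.
\end{equation}
For fixed $x$ and $m$, the inequality \eqref{eq:P1} holds for all large $n$. Averaging, we get
\begin{equation}\label{eq:key2}
\phi(x)\leq c(x,m)+P(m),\qquad x\in\X_0,\ m\in\M(\Y),
\end{equation}
where $P(m)=\liminf_nm(\bar f_n)$.

\noindent\textbf{Step 2.} We prove \eqref{eq:adm} with $g=0$ under (D$^+$). We may assume that $m(f)<\infty$. Then $m$ is carried by $\Y_\infty$, and $m_k=\one_{\Y_k}m\uparrow m$. By uniform convergence, $P(m_k)=m_k(f)$. It remains to apply \eqref{eq:key2} to $m_k$ and let $k\to\infty$.

\noindent\textbf{Step 3.} We prove \eqref{eq:adm} under \eqref{eq:D}. Suppose that $m(f)<\infty$ and $P(m)<\infty$. For $t\in(0,1)$, apply \eqref{eq:key2} to $m_k=tm+(1-t)\one_{\Y_k}m$:
\[
\phi(x)\leq c(x,m_k)+tP(m)+(1-t)\,m(\one_{\Y_k}f).
\]
Letting $k\to\infty$, which is allowed by \eqref{eq:D}, and then $t\to0$, we find $\phi(x)\leq c(x,m)+m(f)$.

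Let $q\in\cQ(\mu,\nu)$. Then $\int q^x(f)\,\mu(dx)=\nu(f)$, and $\int P(q^x)\,\mu(dx)\leq a$ by Fatou's lemma. So the previous paragraph applies to $m=q^x$ for almost all $x$, and $\int\phi\,d\mu-\nu(f)\leq I[q]$. Minimizing over $q$ and comparing with \eqref{eq:key1}, we see that $a=\nu(f)$. By Scheff\'e's lemma, $\bar f_n\to f$ in $L^1(\nu)$. Choose a subsequence such that $g=\sum_j|\bar f_{n_j}-f|$ is $\nu$-integrable. If $m(g)<\infty$, then $m(\bar f_{n_j})\to m(f)$, so $P(m)\leq m(f)$. Thus \eqref{eq:adm} follows from \eqref{eq:key2}.

\noindent\textbf{Step 4.} We conclude. For $q\in\cQ(\mu,\nu)$ we have $q^x(g)<\infty$ almost everywhere. So the function $c(x,q^x)+q^x(f)-\phi(x)$ is nonnegative almost everywhere, and its integral is $I[q]+\nu(f)-\int\phi\,d\mu$. With \eqref{eq:key1}, this gives $\int\phi\,d\mu-\nu(f)=\cI$ and the characterization of solutions. Finally, \eqref{eq:adm} implies $K_c(f+\ep g)\geq\phi$ on $\X_0$ for all $\ep>0$. Hence $J(f+\ep g)\geq\cI-\ep\nu(g)$. In view of \eqref{eq:weak}, $f$ is a weak dual solution, and a strong one if $g=0$.
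\end{proof}

\begin{cor}\label{cor:ray}
Let $c$ satisfy \textup{(H)} and \eqref{eq:D}, and let $\mu\in\cP(\X)$ and $\nu\in\M(\Y)$ be arbitrary. Then \eqref{eq:L1} holds for $(\mu,t\nu)$ for every $t>0$ different from $t_0=\inf\{t\geq0:\cI_c(\mu,t\nu)<\infty\}$.
\end{cor}
\begin{proof}
For $t>t_0$, the pair $(\mu,t\nu)$ satisfies \eqref{eq:S}. For $t<t_0$, we show that $\cD_c(\mu,t\nu)=+\infty$. Otherwise, Theorem \ref{thm:value} gives a kernel $q$ of finite cost with $\mu q\leq t\nu$. Lemma \ref{lem:absorb}, applied to the cost $c(x,q^x+m)$ and the measure $t\nu-\mu q$, then gives $\cI_c(\mu,t\nu)<\infty$, a contradiction.
\end{proof}
In the example of Section \ref{sec:ex3}, $t_0=1$ and duality does fail at $t_0$.

\subsection{Necessity of Assumption \eqref{eq:D}}\label{sec:nec}

\begin{thm}\label{thm:iff}
For a cost $c$ satisfying \textup{(H)}, the following are equivalent:
\begin{itemize}
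\item[$(i)$] $c$ satisfies \eqref{eq:D},
\item[$(ii)$] every pair $(\mu,\nu)\in\cP(\X)\times\M(\Y)$ satisfying \eqref{eq:S} admits a weak dual solution,
\item[$(iii)$] every pair $(\delta_x,\nu)$, with $x\in\X$ and $\nu\in\M(\Y)$, admits a weak dual solution.
\end{itemize}
\end{thm}

The proof uses the following inequality \cite[Lemma 2]{Sim72}.

\begin{lem}[Simons]\label{lem:Simons}
Let $(z_k)$ be a uniformly bounded sequence of real functions on a set $E$. Suppose that $\sum_k\lambda_kz_k$ attains its supremum on $E$ whenever $\lambda_k\geq0$ and $\sum_k\lambda_k=1$. Then
\[
\inf_{z\in\mathrm{co}\{z_k\}}\ \sup_Ez\leq\sup_E\ \limsup_kz_k,
\]
where $\mathrm{co}\{z_k\}$ is the set of finite convex combinations of the $z_k$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Theorem \ref{thm:attain} shows that $(i)$ implies $(ii)$. Since \eqref{eq:S} always holds when $\mu$ is a Dirac mass, $(ii)$ implies $(iii)$.

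Assume $(iii)$. Fix $x$, and let $m_k=v_km$ with $0<\theta\leq v_k\uparrow1$. Write $u(h)=c(x,hm)$, and let $\|\cdot\|$ be the norm of $L^1(m)$. By lower semicontinuity, it is enough to show that $\limsup_ku(v_k)\leq u(1)$.

For $\theta\leq h\leq1$, let $f_h$ be a weak dual solution for $(\delta_x,hm)$, and let $(f_n)$ be an associated maximizing sequence. Then $f_n\to f_h$ in $L^1(m)$. For bounded $h'\geq0$ we have $J(f_n)\leq u(h')+m((h'-h)f_n)$, and $J(f_n)\to u(h)$. In the limit,
\begin{equation}\label{eq:tangent}
\ell_h(h'):=u(h)-m((h'-h)f_h)\leq u(h').
\end{equation}
Thus $\ell_h$ is an affine minorant of $u$ which touches it at $h$.

The functions $w_k=v_k-\theta(1-v_k)$ are nonnegative and increase to $1$. By Lemma \ref{lem:absorb}, applied to $\delta_x$, $m$ and $(w_k)$, there are $k_0$, $\delta$ and $M$ such that
\[
u\leq M\quad\text{on}\quad B=\{h:h\geq w_{k_0},\ \|h-1\|\leq\delta\}.
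\]
Fix $\ep\in(0,1)$, choose $n\geq k_0$ with $\|1-v_n\|\leq\ep\delta/2$, and let $E=\{h:v_n\leq h\leq1\}$. For $h,v\in E$, both $v$ and $h+\theta(h-v)$ belong to $B$. By \eqref{eq:tangent},
\[
\ell_h(v)\leq M\qquad\text{and}\qquad(1+\theta)u(h)-\theta\ell_h(v)=\ell_h(h+\theta(h-v))\leq M.
\]
Since $u\geq0$, the functions $z_k(h)=\ell_h(v_k)$, $k\geq n$, are bounded on $E$ by $M/\theta$ in absolute value.

Let $(\lambda_k)_{k\geq n}$ be nonnegative with sum $1$. Then $v=\sum_k\lambda_kv_k$ belongs to $E$, and $\sum_k\lambda_kz_k(h)=\ell_h(v)$. This function of $h$ attains its supremum $u(v)$ at $h=v$. Moreover, $z_k(h)\to\ell_h(1)\leq u(1)$ by dominated convergence. By Lemma \ref{lem:Simons}, some finite convex combination $v$ of the $v_k$, $k\geq n$, satisfies $u(v)\leq u(1)+\ep$.

For all large $k$ we have $v_k\geq v$. The function $h=v+(v_k-v)/\ep$ then satisfies $h\geq v_n$ and $\|h-1\|\leq(1+1/\ep)\|1-v_n\|\leq\delta$, so $h\in B$. As $v_k=(1-\ep)v+\ep h$, convexity gives
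\[
u(v_k)\leq(1-\ep)u(v)+\ep M\leq u(1)+\ep(1+M).
\]
Since $M$ does not depend on $\ep$, this proves $(i)$.
\end{proof}

\begin{rem}
Assumptions \eqref{eq:A} and \textup{(B)} do not ensure dual attainment. With $\nu$ as in Section \ref{sec:ex2}, the cost $c(m)=|m|^2-\inf_jm(j)/\nu(j)$ satisfies both, and violates \eqref{eq:D} along $m_k=(1-\frac12\one_{j>k})\nu$. For \emph{strong} dual solutions we do not have an exact criterion: \textup{(D$^+$)} is sufficient, while \eqref{eq:D} is necessary and, by Section \ref{sec:ex4}, not sufficient.
\end{rem}

\section{Monotonicity and optimality of kernels}\label{sec:4}
The following definition is the unnormalized version of the $C$-monotonicity of \cite{BBP19}. Competitors are allowed to change the masses.

\begin{defi}
A kernel $q$ is \emph{$c$-monotone} if there is a set $\X_0$ of full $\mu$ measure such that
\[
\sum_{i=1}^nc(x_i,q^{x_i})\leq\sum_{i=1}^nc(x_i,m_i)
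\]
for all $n\geq1$, all $x_1,\ldots,x_n\in\X_0$, not necessarily distinct, and all $m_1,\ldots,m_n\in\M(\Y)$ with $\sum_im_i=\sum_iq^{x_i}$.
\end{defi}

\begin{thm}\label{thm:monotone}
Let $c$ satisfy \textup{(H)}, with $c(\,\cdot\,,0)\in L^1(\mu)$, and let $q\in\cQ(\mu,\nu)$. If $q$ is a kernel solution, then it is $c$-monotone. The converse holds if $c(x,\,\cdot\,)$ is weakly continuous for every $x$.
\end{thm}
\begin{proof}
Let $q$ be a solution. Take $f_n,\phi_n$ from Proposition \ref{prop:approx} with $r=0$, and set $\Delta_n(x)=c(x,q^x)+q^x(f_n)-\phi_n(x)$. Then $\int\Delta_n\,d\mu\leq1/n$. Moreover, $\Delta_n\geq0$ where $|q^x|\leq n$, and $\Delta_n(x)\geq-C|q^x|-c(x,0)$ almost everywhere. So $\Delta_n\to0$ in $L^1(\mu)$, and a subsequence tends to $0$ on a set $\X_0$ of full measure. For finitely many $x_i\in\X_0$ and $m_i$ as in the definition, \eqref{eq:P1} gives, for large $n$,
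\[
\sum_ic(x_i,m_i)\geq\sum_i\left(\phi_n(x_i)-m_i(f_n)\right)=\sum_i\left(c(x_i,q^{x_i})-\Delta_n(x_i)\right).
\]
Passing to the limit shows that $q$ is $c$-monotone.

For the converse, we may assume that $\nu\neq0$. Let $s\in\cQ(\mu,\nu)$ have finite cost, and let $\ep\in(0,1)$. We compare $q$ and $s$ on a large sample of firms. Equip $\Y$ with a bounded complete metric, and $\M(\Y)$ with the associated bounded Lipschitz distance $\rho$. Put $w(x)=c(x,0)+|s^x|$ and
\begin{align*}
A_j&=\{x:w(x)\leq j,\text{ and }c(x,m)\leq c(x,s^x)+\ep\text{ whenever }\rho(m,s^x)<1/j\},\\
G_j&=\{x:c(x,m)\leq j\text{ whenever }\rho(m,2\nu)<1/j\}.
\end{align*}
By continuity, these sets increase to $\X$. They are Borel, since it suffices to test a countable dense set of measures $m$. Fix $N$ such that $G=G_N$ has $\mu(G)>1/2$. By the strong law of large numbers, there is a sequence $(x_i)$ in $\X_0$ whose empirical measures $\mu_n$ have the following properties: $\mu_nq\to\nu$ and $\mu_ns\to\nu$ weakly, and $\mu_n(\psi)\to\mu(\psi)$ when $\psi$ is any of the functions $c(x,q^x)$, $c(x,s^x)$, $c(x,0)$, $\one_G$ and $w\one_{\X\setminus A_j}$, $j\geq1$.

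Let $P_n$ be a Markov kernel on $\Y$ realizing the Wasserstein distance $W_1$ from $\mu_ns/|\mu_ns|$ to $\mu_nq/|\mu_nq|$. This distance tends to $0$, and $\lambda_n=|\mu_nq|/|\mu_ns|$ tends to $1$. So the measures $m_i=\lambda_ns^{x_i}P_n$, $i\leq n$, satisfy
\[
\frac1n\sum_im_i=\mu_nq\qquad\text{and}\qquad\eta_n:=\frac1n\sum_i\rho(m_i,s^{x_i})\to0.
\]
Let $B_n=\{i\leq n:c(x_i,m_i)>c(x_i,s^{x_i})+\ep\}$. For each $j$,
\[
\frac1n\sum_{i\in B_n}w(x_i)\leq\mu_n(w\one_{\X\setminus A_j})+j^2\eta_n.
\]
Letting $n\to\infty$ and then $j\to\infty$ shows that the left-hand side tends to $0$. In particular,
\[
\tau_n:=\mu_nq+\frac{1-\ep}{\ep n}\sum_{i\in B_n}m_i\to\nu.
\]
Define
\[
m_i'=(1-\ep)\one_{i\notin B_n}m_i+\ep\,\frac{\one_G(x_i)}{\mu_n(G)}\,\tau_n.
\]
Then $\sum_im'_i=\sum_iq^{x_i}$. For large $n$, we have $\mu_n(G)\geq1/2$ and $\rho(2\tau_n,2\nu)<1/N$. By convexity,
\[
c(x_i,m'_i)\leq c(x_i,s^{x_i})+\ep+\one_{i\in B_n}c(x_i,0)+\ep\left(N+c(x_i,0)\right).
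\]
Averaging over $i$, using $c$-monotonicity and letting $n\to\infty$, we obtain
\[
I[q]\leq I[s]+\ep\left(1+N+\int c(x,0)\,\mu(dx)\right).
\]
As $N$ does not depend on $\ep$, the kernel $q$ is optimal.
\end{proof}

\begin{rem}
The converse fails under \eqref{eq:A} and \textup{(D$^+$)}. Let $\mu=\nu$ be Lebesgue measure on $[0,1]$, and let $c(x,m)$ be the total variation norm of $m-\nu$. Then $c(x,m)=|m|+1$ for atomic $m$, so $q^x=\delta_x$ is $c$-monotone. Its cost is $2$, while $\cI_c(\mu,\nu)=0$.
\end{rem}

\section{Application to conical cost functions}\label{sec:5}
The two families of costs for which \cite{CGK23} obtains dual attainment depend on finitely many moments of $m$. For such costs, (D$^+$) is automatic.

\begin{prop}\label{prop:moments}
Let $c$ satisfy \textup{(H)} and have the form $c(x,m)=F\left(x,\int b(x,y)\,m(dy)\right)$, where each $b(x,\,\cdot\,):\Y\to\R^d$ is bounded and Borel. Then $c$ satisfies \textup{(D$^+$)}. Hence every pair $(\mu,\nu)$ satisfying \eqref{eq:S} admits a strong dual solution.
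\end{prop}
\begin{proof}
Fix $x$ and $m$. Let $T(h)=\int b(x,y)h(y)\,m(dy)$ for $h\in L^\infty(m)$, and let $V\subset\R^d$ be the range of $T$. The convex set $\{T(h):0\leq h\leq2\}$ is a neighborhood of $T(1)$ in $V$. On this set $F(x,\,\cdot\,)$ is finite and convex, so its restriction is continuous at $T(1)$. If $m_k\uparrow m$, then $m_k=v_km$ with $0\leq v_k\uparrow1$, and $T(v_k)\to T(1)$.
\end{proof}

This covers the costs $G(\int F(x,y)\,m(dy))$ of \cite[Theorem 4.1]{CGK23}. In particular, it gives a dual optimizer in $\cL(\nu)$ when $G'(0)=-\infty$ and $\Y$ is infinite, a case not treated there.

Now let $\Y\subset\R^d$ be compact, with conical hull $\Z$. Following \cite{CGK23}, a cost is \emph{conical} if $c(x,m)=F(x,\int y\,dm)$, with $F:\X\times\Z\to\R$ convex in its second variable. Let $\Phi(\Z)$ be the set of lower semicontinuous, convex, positively $1$-homogeneous functions $\varphi:\Z\to\R\cup\{+\infty\}$, and set $Q_F\varphi(x)=\inf_{z\in\Z}\{\varphi(z)+F(x,z)\}$.

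\begin{thm}\label{thm:conical}
Let $c$ be a conical cost satisfying \textup{(H)}, and let $(\mu,\nu)\in\cP(\X)\times\cP(\Y)$ satisfy \eqref{eq:S}. Then
\[
\cI_c(\mu,\nu)=\max_{\varphi\in\Phi(\Z)\cap L^1(\nu)}\left\{\int Q_F\varphi\,d\mu-\int\varphi\,d\nu\right\}.
\]
\end{thm}
In \cite[Theorem 5.1]{CGK23}, this is proved for compact $\X$ under a version of \eqref{eq:A} and two further conditions. One is that $\sup_{y\in\Y\cup\{0\}}\int F(x,\lambda y)\,\mu(dx)<\infty$ for some $\lambda>1$, which implies \eqref{eq:S}. The other is that $0\notin\mathrm{co}(\Y)$ or that a version of (C) holds.

\begin{proof}
If $\varphi\in\Phi(\Z)\cap L^1(\nu)$, then its restriction to $\Y$ is in $\cL(\nu)$, and $Q_F\varphi\leq K_c\varphi$ by Jensen's inequality. By \eqref{eq:weak}, the expression in braces is at most $\cI_c(\mu,\nu)$.

Let $f$ be a strong dual solution, given by Proposition \ref{prop:moments}. As in \cite{CGK23}, consider
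\[
\psi(z)=\inf\left\{m(f):m\in\M(\Y),\ \int y\,dm=z\right\},\qquad z\in\R^d.
\]
Then $Q_F\psi=K_cf$. Since $K_cf(x)>-\infty$ for some $x$, the function $\psi$ never takes the value $-\infty$. It is thus proper, convex and positively homogeneous, its domain lies in $\Z$, and $\psi\leq f$ on $\Y$. Let $\varphi$ be its lower semicontinuous envelope. Then $\varphi\leq f$ on $\Y$, and the restriction of $\varphi$ to $\Z$ belongs to $\Phi(\Z)\cap L^1(\nu)$.

Fix $z_0$ in the relative interior of the domain of $\psi$. For $z\in\Z$ and $t\in(0,1)$, put $z_t=(1-t)z_0+tz$. As $t\uparrow1$, we have $\psi(z_t)\to\varphi(z)$ by \cite[Theorem 7.5]{Roc70}, and $\limsup F(x,z_t)\leq F(x,z)$ by convexity. Hence $Q_F\varphi=Q_F\psi=K_cf$, and
\[
\int Q_F\varphi\,d\mu-\int\varphi\,d\nu\geq J(f)=\cI_c(\mu,\nu).\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:absorb}}
Let $L^1_+$ be the cone of nonnegative elements of $L^1(\nu)$, with the distance given by the norm $\|\cdot\|$ of $L^1(\nu)$. For $h\in L^1_+$, define
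\[
W(h)=\sup_{\mu(A)\geq3/4}\ \inf\left\{\int_Ac(x,q^x)\,\mu(dx):\int_Aq^x\,\mu(dx)=h\nu,\ \sup_x|q^x|\leq2\|h\|\right\}.
\]
Since the norm is additive on $L^1_+$, the function $W$ is convex. It is enough to show that $W$ is bounded above on $\{h:h\geq v_k,\ \|h-1\|\leq\delta\}$, for some $k$ and $\delta>0$.

\noindent\textbf{Step 1.} We show that $W$ is finite everywhere and bounded on some ball of $L^1_+$. Let
\[
G_n(h)=\{x:c(x,2h\nu)\leq n\},\qquad E_n=\{h\in L^1_+:\mu(G_n(h))\geq3/4\}.
\]
Since $c$ is real valued, the sets $E_n$ cover $L^1_+$. They are closed. Indeed, if $h_j\in E_n$ and $h_j\to h$, then by lower semicontinuity $G_n(h)$ contains $\limsup_jG_n(h_j)$, which has measure at least $3/4$.

Let $h\in E_n$ and $\mu(A)\geq3/4$. The set $G=A\cap G_n(h)$ has measure at least $1/2$. So the kernel $q^x=\one_G(x)\,h\nu/\mu(G)$ is admissible in the definition of $W(h)$, and takes its values in the segment joining $0$ to $2h\nu$. By convexity, $c(x,q^x)\leq n+c(x,0)$. Thus
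\[
W\leq n+\int c(x,0)\,\mu(dx)\quad\text{on }E_n.
\]
By Baire's theorem, some $E_n$ has nonempty interior in the complete metric space $L^1_+$. Functions bounded above and away from $0$ are dense in this space. So there are $\gamma\in(0,1)$, $\eta>0$, $M_0<\infty$ and a function $h_0$ with $\gamma\leq h_0\leq1/\gamma$ such that
\[
W(h')\leq M_0\qquad\text{whenever }h'\geq0\text{ and }\|h'-h_0\|\leq2\eta.
\]

\noindent\textbf{Step 2.} We move this bound from $h_0$ to the constant function $1$. Set $\delta=\gamma\eta$, and choose $k$ such that the set $B=\{v_k<1-\gamma^2\}$ satisfies $\nu(B)\leq\delta$. Define
\[
h_1=\frac{1-\gamma h_0}{1-\gamma}\,\one_{\Y\setminus B}\in L^1_+.
\]
Let $h\geq v_k$ with $\|h-1\|\leq\delta$, and define $h'$ by $h=\gamma h'+(1-\gamma)h_1$. On $B$, we have $\gamma h'=h\geq0$. Outside $B$, we have $\gamma h'=h-1+\gamma h_0\geq-\gamma^2+\gamma^2=0$. Moreover,
\[
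\gamma\|h'-h_0\|=\|h-1+(1-\gamma h_0)\one_B\|\leq2\delta,
\]
so $\|h'-h_0\|\leq2\eta$. By convexity, $W(h)\leq\gamma M_0+(1-\gamma)W(h_1)$. This bound is finite and does not depend on $h$. \qed

\end{document}
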